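\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mb}{\bar M}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}

\title{Kontsevich's formula and the WDVV equations in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich's formula computes the number of rational plane curves of degree $d$ through $3d-1$ points from the numbers in lower degree. We extend it to curves of every genus $g$ and every degree. The new formula is an explicit sum over graphs with at most $g+1$ edges, and for $g=0$ it gives back Kontsevich's term by term. Together with finitely many companion equations in each genus it forms a closed recursion for the numbers of curves on the plane and on all del Pezzo surfaces of degree at least $2$. The formula contains cotangent line classes. We show that for $g\ge2$ no relation on the moduli space of curves can avoid them, but that for the plane there is nevertheless, in each genus, a recursion among the numbers of curves alone.
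\end{abstract}

\maketitle

\section{Introduction}

Denote by $N_{g,d}$ the number of irreducible complex plane curves of degree $d$ and geometric genus $g$ through $3d-1+g$ general points. By Mikhalkin's Correspondence Theorem \cite{Mi05} this is also the weighted number of plane tropical curves with the same data. The numbers $N_d=N_{0,d}$ are determined by $N_1=1$ and Kontsevich's formula
\begin{equation}\label{kf0}
N_d=\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}\left(d_1^2d_2^2\binom{3d-4}{3d_1-2}-d_1^3d_2\binom{3d-4}{3d_1-1}\right)N_{d_1}N_{d_2}
\end{equation}
(see \cite{KM94}), which Gathmann and Markwig proved within tropical geometry \cite{GM08}. Both proofs use the WDVV relation on the moduli space to trade one point condition for a node.

In genus $0$ this method has been extended in many ways, e.g.\ to blow-ups of the plane \cite{GP98} and, tropically, to descendants \cite{MR09} and cross-ratio conditions \cite{Go20}. In higher genus it has advanced one genus at a time. Getzler's relation \cite{Ge97} yields the recursion of Eguchi, Hori and Xiong for $N_{1,d}$ (see \cite{EHX97,Pa99}). The relation of Belorousski and Pandharipande \cite{BP00} yields a recursion for $N_{2,d}$ together with auxiliary descendant invariants, and Wennink \cite{We22} proved a general reconstruction theorem in genus $2$. For arbitrary $g$ the numbers $N_{g,d}$ are known by other methods: degeneration \cite{CH98,Va00}, Virasoro constraints combined with topological recursion relations \cite{Ga03}, and semisimplicity \cite{Gi01,Te12}. The all-genus WDVV recursion of \cite{BW23} concerns different invariants.

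Our aim is a single formula that extends \eqref{kf0} to all $g$ and $d$. To explain the idea, consider curves of genus $g$ and class $\beta$ on a rational surface $S$ with canonical class $K$. They are expected to move in a family of dimension
\[ n=g-1-K\cdot\beta . \]
Let $A$ be the divisor class of the curves through a given point, so that we want to compute $N_{g,\beta}=A^n$. Choose a line bundle $L$ on $S$ with
\[ L\cdot\beta=0\qquad\text{and}\qquad L^2\ne0 . \]
Pulling back $L$ to a smooth curve of the family gives a point of its Jacobian, and under this section the theta class pulls back to $-\frac12L^2\cdot A$. The $(g+1)$-st power of the theta class vanishes. So \emph{$g+1$ point conditions can always be traded for nodes}, and this many point conditions are available as soon as $-K\cdot\beta\ge2$, whatever the genus. The nodal terms are given by the double ramification relations. The result (theorem \ref{main}) is
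\begin{equation}\label{kfg}
N_{g,\beta}=-\sum_{(\Gamma,m)}\binom{g+1}{m}\,\frac{\mult_L(\Gamma,m)}{(L^2)^{|m|}}\,\frac{N(\Gamma,m)}{|\Aut\Gamma|}.
\end{equation}
Here $\Gamma$ runs over the dual graphs of nodal curves of genus $g$ and class $\beta$, and $m$ assigns positive integers to the edges with sum $1\le|m|\le g+1$. The multiplicity is a combinatorial number (definition \ref{def-mult}), and $N(\Gamma,m)$ is a polynomial in invariants of smaller genus or degree (definition \ref{def-graph}).

\begin{example}\label{ex-plane}
There is no suitable $L$ on the plane itself. But we may blow up one of the given points, with exceptional curve $E$, and take $\beta=dH-E$ and $L=H-dE$, where $H$ is the class of a line. Then $L\cdot\beta=0$ and $L^2=1-d^2$. So \eqref{kfg} is a formula for $N_{g,d}$ for all $g\ge0$ and $d\ge2$. If we blow up two of the points and set $g=0$ we obtain exactly \eqref{kf0} (see example \ref{ex-g0}).
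\end{example}

As in \cite{BP00}, the right hand side of \eqref{kfg} contains descendant invariants. We will show that they satisfy equations of the same kind in the same range $-K\cdot\beta\ge2$, and that in each genus only finitely many types of them are needed. This gives a closed recursion. On a del Pezzo surface of degree at least $2$ it starts from the known invariants of constant maps and of $(-1)$-curves.

One would like best to have no descendants at all, as in genus $0$ and $1$. We prove that for $g\ge2$ this cannot be achieved by a relation among boundary strata of $\Mb_{g,s}$ (proposition \ref{nogo}). For the plane we show that such a recursion exists all the same in every genus (theorem \ref{elim}), though we do not have it in closed form. Note also that our proofs are algebro-geometric, unlike that of \cite{GM08}. They apply to tropical curves through the Correspondence Theorem, and hence only to degrees that come from toric del Pezzo surfaces.

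The relations that we use are not new. They were conjectured by Pixton and proved by Clader and Janda \cite{CJ18} for curves, by Bae \cite{Ba20} for stable maps on the basis of \cite{JPPZ17,JPPZ20}, and in universal form in \cite{BHPSS23}. As Bae observes, in genus $0$ they contain the relations behind the reconstruction theorem of Lee and Pandharipande \cite{LP04}. Extracting coefficients from them in order to remove cotangent line classes is an idea from \cite{CGJZ18}, and Bae and Buelles \cite{BB21} have applied them to K3 surfaces. What we add is the use of $L$ to remove the point conditions, and the proof that the resulting equations close up.

The plan of the paper is the following. Section \ref{sec-inv} introduces the invariants, and section \ref{sec-graphs} the graphs and their multiplicities. In section \ref{sec-wdvv} we state the relations and show that they reduce an invariant to smaller ones. Kontsevich's formula in genus $g$ is then derived in section \ref{sec-kf}.

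\section{Curve counts and descendant invariants}\label{sec-inv}

We begin with the numbers that occur in the recursion. Throughout, $S$ is a smooth projective rational surface over $\CC$. Its rational cohomology is spanned by $1$, the divisor classes and the point class $\pt$, to which we assign the degrees $0$, $1$ and $2$. Curve classes are effective or zero, and $\deg\beta$ denotes the degree with respect to a fixed ample class. The space of stable maps $\Mb_{g,s}(S,\beta)$ has virtual dimension $n+s$, where $n=n(g,\beta)=g-1-K\cdot\beta$.

\begin{definition}[Invariants]\label{def-inv}
Let $\pi$ be the universal curve over $\Mb_{g,s}(S,\beta)$, let $f$ be the universal map, and set $A=\pi_*f^*\pt$. For homogeneous classes $\gamma_i$ on $S$ and integers $k_i\ge0$ put $\delta=\sum_i(k_i+\deg\gamma_i-1)$ and
\[
\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_s}(\gamma_s)\rangle_{g,\beta}=\int_{[\Mb_{g,s}(S,\beta)]^{\vir}}A^{n-\delta}\prod_{i=1}^s\psi_i^{k_i}\ev_i^*\gamma_i ,
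\]
which is understood to be zero if $\delta>n$. We call this an \emph{invariant of defect $\delta$}, and write $N_{g,\beta}=\langle\,\rangle_{g,\beta}$. An invariant is \emph{reduced} if every factor satisfies $k_i\ge1$ and $k_i+\deg\gamma_i\ge2$. We call one invariant \emph{smaller} than another if its tuple
\[ \Big(g,\ \deg\beta,\ s,\ \sum_ik_i,\ \#\{i;\ \deg\gamma_i=2\}\Big) \]
is lexicographically smaller.
\end{definition}

\begin{remark}\label{rem-enum}
The class $A$ pulls back to $A$ under the maps forgetting a marked point. Hence $N_{g,\beta}$ is the usual Gromov-Witten invariant with $n$ point conditions. On a del Pezzo surface of degree at least $2$ it is the number of irreducible curves of genus $g$ and class $\beta\neq0$ through $n$ general points (see \cite{Va00} section 4).
\end{remark}

\begin{lemma}\label{forget}
An invariant of class $\beta\ne0$ and defect $\delta$ that is not reduced is a linear combination of smaller reduced invariants of the same genus and class and of defect at most $\delta$. A reduced invariant of defect $\delta$ has at most $\delta$ factors. In particular, invariants with $\beta\neq0$ and $\delta<0$ vanish.
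\end{lemma}

\begin{proof}
Let $T=\prod_{i=1}^s\tau_{k_i}(\gamma_i)$. As $A$ is a pull-back under the forgetful map, the usual comparison of cotangent line classes gives
\begin{align*}
\langle\tau_1(1)\,T\rangle_{g,\beta}&=(2g-2+s)\,\langle T\rangle_{g,\beta},\\
\langle\tau_0(\gamma)\,T\rangle_{g,\beta}&=\varepsilon(\gamma)\,\langle T\rangle_{g,\beta}+\sum_{i:\,k_i>0}\Big\langle\tau_{k_i-1}(\gamma\gamma_i)\prod_{j\ne i}\tau_{k_j}(\gamma_j)\Big\rangle_{g,\beta},
\end{align*}
where $\varepsilon(1)=0$, $\varepsilon(\pt)=1$, and $\varepsilon(\gamma)=\gamma\cdot\beta$ for a divisor. These equations lower the number of factors and do not raise the defect, which proves the first statement. The others follow since each factor of a reduced invariant contributes at least $1$ to the defect.
\end{proof}

The following known invariants will be the initial values of the recursion.

\begin{example}\label{initial}\leavevmode
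\begin{enumerate}
\item[(a)] For $\beta=0$ we have $A=0$. The virtual class is the Euler class of $\mathbb E^\vee\boxtimes T_S$ on $\Mb_{g,s}\times S$, where $\mathbb E$ is the Hodge bundle. So the invariants are given by Hodge integrals, which are computed in \cite{Fa99}.
\item[(b)] Let $E$ be a $(-1)$-curve. All stable maps of class $E$ have image $E$, so that $A$ and $\ev_i^*\pt$ vanish. Hence an invariant of class $E$ in which no $\gamma_i$ has degree $0$ is zero unless all $\gamma_i$ are divisors and $\sum k_i=g$. In that case
\[
\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_s}(\gamma_s)\rangle_{g,E}=\prod_{i=1}^s\frac{k_i!\;(\gamma_i\cdot E)}{(-2)^{k_i}\,(2k_i+1)!}.
\]
This is the case $\mathcal O_{\PP^1}(-1)$ of the degree $1$ formula of Maulik and Pandharipande for theta characteristics \cite{MP08}, proved by Kiem and Li \cite{KL07}.
\end{enumerate}
\end{example}

\section{Graphs and their multiplicities}\label{sec-graphs}

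Next we describe the terms on the right hand side of \eqref{kfg}. The graphs and weightings are those of \cite{JPPZ20}.

\begin{definition}[Graphs]\label{def-graph}\leavevmode
\begin{enumerate}
\item[(a)] A \emph{graph of type $(g,s,\beta)$} is a connected graph $\Gamma$ with vertex set $\Gamma^0$, edge set $\Gamma^1$ and $s$ labeled legs, together with a genus $g_V\ge0$ and a curve class $\beta_V$ for each vertex $V$. Loops and multiple edges are allowed. Legs and halves of edges are called \emph{flags}. We require that $\sum g_V+h^1(\Gamma)=g$, that $\sum\beta_V=\beta$, and that $2g_V-2+\operatorname{val}V>0$ whenever $\beta_V=0$.
\item[(b)] Let $j_\Gamma:\Mb_\Gamma\to\Mb_{g,s}(S,\beta)$ be the glueing map from the space of stable maps with the nodes prescribed by $\Gamma$. The virtual class of $\Mb_\Gamma$ is the product of the virtual classes of the vertices, intersected with one diagonal of $S\times S$ for each edge. We write $\int_\Gamma$ for the integral over it. For an edge $e$ with flags $F,F'$ we set $\nu_e=-\psi_F-\psi_{F'}$.
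\item[(c)] For a function $m:\Gamma^1\to\ZZ_{>0}$ and an integer $c\ge|m|:=\sum_em_e$ we put
\[ \binom cm=\frac{c!}{(c-|m|)!\,\prod_em_e!}. \]
If $s=0$ and $|m|\le n$ we define
\[ N(\Gamma,m)=\int_\Gamma A^{n-|m|}\prod_e\nu_e^{m_e-1}. \]
\end{enumerate}
\end{definition}

\begin{lemma}\label{split}
Let $\Gamma$ be a graph of type $(g,s,\beta)$ with at least one edge, and let $\alpha$ be a product of cotangent line classes of flags and evaluation classes of legs. Then $\int_\Gamma A^p\alpha$ is a polynomial in invariants of defect at most $n-p$. All of them are smaller than any invariant of genus $g$ and class $\beta$ with $s$ factors.
\end{lemma}

\begin{proof}
On $\Mb_\Gamma$ the class $A$ is the sum of the classes $A_V$ of the vertices. Expanding $A^p$ and decomposing the diagonals, we obtain a linear combination of products of invariants, one for each vertex.

Consider a non-zero such product, and let $\delta_V$ be the defects of its factors. Since $\sum_Vn(g_V,\beta_V)=n-|\Gamma^1|$ we have
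\[ \sum_V\delta_V=n-p-|\Gamma^1| . \]
If $\beta_V\ne0$ then $\delta_V\ge0$ by lemma \ref{forget}. If $\beta_V=0$ then $A_V=0$, and hence $\delta_V=g_V-1\ge-1$. As $|\Gamma^0|-1\le|\Gamma^1|$ it follows that $\delta_V\le n-p$ for all $V$.

A vertex with $(g_V,\beta_V)\ne(g,\beta)$ has smaller genus, or the same genus and smaller degree. If $(g_V,\beta_V)=(g,\beta)$ then $\Gamma$ is a tree whose other vertices have genus $0$ and class $0$. By stability there are then at least two legs behind each edge at $V$, so that $\operatorname{val}V<s$.
\end{proof}

\begin{example}\label{ex-simple}
Assume that $s=0$, that all $m_e$ are $1$ and that all $\beta_V$ are non-zero. Put $n_V=n(g_V,\beta_V)$. By the equations in the proof of lemma \ref{forget} only the divisor part of the diagonals contributes, and we get
\[
N(\Gamma,m)=\frac{(n-|\Gamma^1|)!}{\prod_Vn_V!}\;\prod_{e=VV'}(\beta_V\cdot\beta_{V'})\;\prod_VN_{g_V,\beta_V}
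\]
(or zero if some $n_V$ is negative). As in \eqref{kf0}, the three factors distribute the points, choose the nodes and count the components.
\end{example}

\begin{definition}[Multiplicities]\label{def-mult}
Let $L$ be a line bundle on $S$, and let $a\in\ZZ^s$ satisfy $\sum a_i=L\cdot\beta$. A \emph{weighting modulo $r$} of a graph $\Gamma$ of type $(g,s,\beta)$ is a function $w$ from the flags to $\{0,\dots,r-1\}$ such that, modulo $r$,
\begin{enumerate}
\item[(i)] the $i$-th leg has weight $a_i$;
\item[(ii)] the weights of the two flags of an edge add up to $0$;
\item[(iii)] the weights of the flags at a vertex $V$ add up to $L\cdot\beta_V$.
\end{enumerate}
For $m:\Gamma^1\to\ZZ_{>0}$ the expression
\[ r^{-h^1(\Gamma)}\sum_w\prod_{e=\{F,F'\}}\big(-w(F)\,w(F')\big)^{m_e} \]
is a polynomial in $r$ for large $r$ (see \cite{JPPZ17} proposition $3''$). Its constant term is the \emph{multiplicity} $\mult_{L,a}(\Gamma,m)$. For $s=0$ we write $\mult_L(\Gamma,m)$.
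\end{definition}

\begin{example}\label{ex-mult}
Let $s=0$. An edge $e$ that separates $\Gamma$ into two parts of classes $\beta_1$ and $\beta_2$ contributes the factor $(L\cdot\beta_1)^{2m_e}$ to the multiplicity. A loop contributes the Bernoulli number $B_{2m_e}$. If $\Gamma$ consists of two vertices joined by two edges and $m=(1,1)$, the multiplicity is $B_4=-\frac1{30}$ for $L\cdot\beta_V=0$, and $B_4+B_2=\frac2{15}$ for $L\cdot\beta_V=\pm1$.
\end{example}

\section{The WDVV equations}\label{sec-wdvv}

In genus $g$ the role of the WDVV equations will be played by the double ramification relations. We first restate them in our notation.

\begin{proposition}[Bae]\label{dr}
Let $\beta\ne0$, let $L$ and $a$ be as in definition \ref{def-mult}, and set
\[ \theta=L^2\cdot A-\sum_{i=1}^s\big(a_i^2\,\psi_i+2a_i\ev_i^*L\big). \]
Then for every $c>g$ we have
\begin{equation}\label{wdvv}
\sum_{(\Gamma,m)}\binom cm\frac{\mult_{L,a}(\Gamma,m)}{|\Aut\Gamma|}\;j_{\Gamma*}\Big(\theta^{\,c-|m|}\prod_e\nu_e^{m_e-1}\cap[\Mb_\Gamma]^{\vir}\Big)=0 .
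\end{equation}
The sum runs over the isomorphism classes of graphs of type $(g,s,\beta)$ and, for each of them, over all $m:\Gamma^1\to\ZZ_{>0}$ with $|m|\le c$. The graph without edges contributes $\theta^c$.
\end{proposition}

\begin{proof}
Pixton's class (see \cite{JPPZ20} or \cite{Ba20} section 3.1) is the constant term in $r$ of
\[
\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,j_{\Gamma*}\Big(e^{-\theta/2}\prod_{e=\{F,F'\}}G_e(\psi_F+\psi_{F'})\cap[\Mb_\Gamma]^{\vir}\Big),
\]
where $G_e(x)=(1-e^{-w(F)w(F')x/2})/x$. Here we have used that $\pi_*(f^*c_1(L)^2)=L^2\cdot A$ on a surface. The left hand side of \eqref{wdvv} is $(-2)^c\,c!$ times the part of codimension $c$ of this class. For $c>g$ and $s\ge1$ this part vanishes by the theorem in \cite{Ba20} section 3.2.

The class for $s=0$ pulls back under the forgetful map to the class for $s=1$ and $a_1=0$. In fact, the corrections to the cotangent line classes produce exactly the graphs whose leg sits on a $3$-valent vertex of genus $0$ and class $0$, because
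\[ \frac{G_e(x+y)-G_e(y)}x+\frac{G_e(x+y)-G_e(x)}y=-G_e(x)\,G_e(y). \]
Multiplying by $\ev_1^*$ of an ample class and pushing forward now gives the case $s=0$.
\end{proof}

The next proposition is the main step towards the recursion. It says that \eqref{wdvv} can be solved for any given invariant.

\begin{proposition}\label{reduce}
Let $\beta\ne0$, and assume that there is a line bundle $L_0$ with $L_0\cdot\beta=0$ and $L_0^2\ne0$. Let $I=\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_s}(\gamma_s)\rangle_{g,\beta}$ be an invariant of defect $\delta$ in which exactly $z$ of the $\gamma_i$ have degree $0$. If
\[ -K\cdot\beta+z\ge2 \]
then the relations \eqref{wdvv} express $I$ as a polynomial with rational coefficients in smaller invariants of defect at most $\max(\delta,g+1)$.
\end{proposition}

\begin{proof}
Let $J$ be the set of all $i$ with $\deg\gamma_i=2$. We may assume that $\gamma_i=\pt$ for $i\in J$ and that $p:=n-\delta\ge0$. Put $\gamma_i'=L_0$ for $i\in J$ and $\gamma_i'=\gamma_i$ otherwise, and set
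\[ c_0=\sum_ik_i+|J|=\delta+z,\qquad q=\max(0,\,g+1-c_0),\qquad c=c_0+q . \]
Then $c>g$ and $\delta+q\le\max(\delta,g+1)$. By our assumption $p=g-1-K\cdot\beta+z-c_0\ge g+1-c_0$, and hence $p\ge q$.

Fix a line bundle $M$ with $b:=M\cdot\beta\ne0$. For $x=(x_0,\dots,x_s)\in\ZZ^{s+1}$ we take the relation \eqref{wdvv} for
\[ L=x_0L_0+(x_1+\cdots+x_s)M,\qquad a_i=bx_i , \]
and integrate it against $A^{p-q}\prod_i\ev_i^*\gamma_i'$, which has the complementary degree. This gives an equation $R(x)=0$ between rational numbers. Now set
\[ e_0=2q+|J|,\qquad e_i=2k_i+1\ \text{ for }i\in J,\qquad e_i=2k_i\ \text{ for the other }i\ge1 , \]
so that $e_0+\cdots+e_s=2c$. The equation that computes $I$ is
\begin{equation}\label{diff}
\sum_{0\le x_i\le e_i}\ \prod_{i=0}^s\frac{(-1)^{e_i-x_i}}{x_i!\,(e_i-x_i)!}\cdot R(x)=0 .
\end{equation}

All terms of \eqref{diff} contain the factor $A^{p-q}$, and $n-(p-q)=\delta+q$. So by lemma \ref{split} the graphs with at least one edge contribute a polynomial in smaller invariants of defect at most $\delta+q$. The invariants coming from the graph without edges satisfy the same bound on the defect, and it only remains to compare them with $I$.

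The contribution of this graph to $R(x)$ is $\int\theta^cA^{p-q}\prod_i\ev_i^*\gamma_i'$. This is a homogeneous polynomial of degree $2c$ in $x$, from which the iterated difference in \eqref{diff} extracts the coefficient of $x_0^{e_0}\cdots x_s^{e_s}$. Up to non-zero constants the terms in the expansion of $\theta^c$ are
\[ (L^2\cdot A)^{q'}\prod_{i=1}^s(x_i^2\psi_i)^{k_i'}\,(x_i\ev_i^*L)^{j_i}\qquad\text{with}\quad q'+\sum_i(k_i'+j_i)=c . \]
Such a term can contribute only if $2k_i'+j_i\le e_i$ for all $i\ge1$. In particular $k_i'\le k_i$, and there are three cases.
\begin{enumerate}
\item[(a)] Some $k_i'$ is less than $k_i$. Then we get invariants with the same $g$, $\beta$ and $s$ as $I$ and fewer cotangent line classes. They are smaller than $I$.
\item[(b)] All $k_i'$ equal $k_i$, which forces $j_i=0$ for $i\notin J$ and $j_i\le1$ for $i\in J$, and we have $j_i=0$ for some $i\in J$. Then the invariants have the same cotangent line classes as $I$ and fewer point classes among the $\gamma_i$. Again they are smaller.
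\item[(c)] All $k_i'$ equal $k_i$, and $j_i=1$ for all $i\in J$. Then $q'=q$, and the explicit powers of $x_1,\dots,x_s$ are already $x_1^{e_1}\cdots x_s^{e_s}$. So $L$ has to be replaced by $x_0L_0$ everywhere. As $L_0\gamma_i'=L_0^2\cdot\pt$ for $i\in J$, we obtain a non-zero multiple of $(L_0^2)^{q+|J|}\cdot I$.
\end{enumerate}
Since $L_0^2\ne0$ we can therefore solve \eqref{diff} for $I$.
\end{proof}

The WDVV relation and Getzler's relation involve only classes of boundary strata, whereas \eqref{wdvv} also contains cotangent line classes at the nodes. Let us show that for $g\ge2$ boundary strata alone are not enough. For a partition $P$ of $\{1,\dots,s\}$ let $\Mb_P$ be the product of the spaces $\Mb_{0,|B|+1}$ over all blocks $B\in P$ with $|B|\ge2$, and let
\[ \iota_P:\Mb_{g,|P|}\times\Mb_P\to\Mb_{g,s} \]
be the map that attaches these rational tails. Any linear combination of classes of boundary strata can be written as
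\begin{equation}\label{strata}
\sum_P\iota_{P*}(1\otimes\alpha_P)+\rho ,
\end{equation}
where $\alpha_P\in H^*(\Mb_P)$, and $\rho$ collects the strata without a component of genus $g$.

\begin{proposition}\label{nogo}
If $g\ge2$ and the class \eqref{strata} vanishes in $H^*(\Mb_{g,s},\QQ)$ then all $\alpha_P$ vanish. Hence the equation for Gromov-Witten invariants given by such a relation does not involve the invariants of genus $g$.
\end{proposition}

\begin{proof}
Fix a partition $P_0$ and a class $\omega\in H^*(\Mb_{P_0})$. Let $\xi$ denote the pull-back of the class of a point of $\Mb_g$. We pull back \eqref{strata} by $\iota_{P_0}$ and integrate it against $\xi\,\omega\prod_{\{i\}\in P_0}\psi_i$. The class $\rho$ does not contribute, since $\xi$ can be represented by the fiber over a smooth curve.

For the term of a partition $P$ we use the intersection formula for strata (see \cite{GP03} appendix A). Over a smooth curve the images of $\iota_P$ and $\iota_{P_0}$ meet only if any two blocks of $P\cup P_0$ are nested or disjoint. In this case the special points on the component of genus $g$ correspond to the maximal blocks of $P\cup P_0$, say there are $t$ of them. Because of the factor $\xi$, the integral vanishes unless we have cotangent line classes of total degree $t$ at these points.

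Such classes have only two sources. One is a factor $\psi_i$ for which $\{i\}$ is a block of both partitions. The other is the excess factor $\nu_e$ of a larger block of both partitions. So their total degree is at most $|P\cap P_0|$, and this equals $t$ only for $P=P_0$. By the dilaton equation we have $\int_{\Mb_{g,t}}\xi\,\psi_1\cdots\psi_t=(2g-2)(2g-1)\cdots(2g-3+t)$, which is non-zero. It follows that $\int\alpha_{P_0}\,\omega=0$ for all $\omega$, and so $\alpha_{P_0}=0$.
\end{proof}

\section{Kontsevich's formula}\label{sec-kf}

We now apply the results of the previous section to the numbers $N_{g,\beta}$.

\begin{theorem}[Kontsevich's formula in genus $g$]\label{main}
Let $S$ be a smooth projective rational surface, and let $g\ge0$.
\begin{enumerate}
\item[(a)] Let $\beta$ be a curve class with $-K\cdot\beta\ge2$, and let $L$ be a line bundle with $L\cdot\beta=0$ and $L^2\ne0$. Then
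\[
N_{g,\beta}=-\sum_{(\Gamma,m)}\binom{g+1}{m}\,\frac{\mult_L(\Gamma,m)}{(L^2)^{|m|}}\,\frac{N(\Gamma,m)}{|\Aut\Gamma|},
\]
summed over the graphs $\Gamma$ of type $(g,0,\beta)$ and all $m:\Gamma^1\to\ZZ_{>0}$ with $1\le|m|\le g+1$. Each $N(\Gamma,m)$ is a polynomial in invariants of smaller genus or smaller degree.
\item[(b)] If $S$ has Picard number at least $3$ then such an $L$ exists for every $\beta$, and lemma \ref{forget} and the equations \eqref{diff} determine all invariants of $S$ recursively from those with $-K\cdot\beta\le1$. The computation of the numbers $N_{g,\beta}$ passes only through invariants of class $0$ and reduced invariants of genus at most $g$ and defect at most $g+1$. These belong to a finite list of types that does not depend on $\beta$.
\item[(c)] For the plane, and for every del Pezzo surface of degree at least $2$, this recursion computes all numbers $N_{g,\beta}$ from the initial values of example \ref{initial}.
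\end{enumerate}
\end{theorem}

\begin{proof}
For (a) take $s=0$ and $c=g+1$ in proposition \ref{dr}, so that $\theta=L^2\cdot A$. As $-K\cdot\beta\ge2$ we have $n\ge g+1$. Integrating \eqref{wdvv} against $A^{n-g-1}$ and dividing by $(L^2)^{g+1}$ gives the formula. Its last statement follows from lemma \ref{split} with $s=0$.

For (b) note that by the Hodge index theorem an isotropic subspace of $H^2(S,\QQ)$ has dimension at most $1$. As $\beta^\perp$ has dimension at least $2$, it contains a class with $L^2\ne0$. So lemma \ref{forget} and proposition \ref{reduce} express every invariant with $-K\cdot\beta\ge2$ by smaller ones. This process terminates since there is no infinite descending chain of invariants. Neither step leaves the set of invariants of genus at most $g$ and defect at most $g+1$. The reduced invariants in this set have at most $g+1$ factors, so there are finitely many types of them once we fix a homogeneous basis of $H^*(S)$. For each type the number $c$ in the proof of proposition \ref{reduce} is independent of $\beta$. Hence only finitely many invariants of class $0$ occur as well.

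For (c) we may assume that the Picard number is at least $3$. Indeed, the other del Pezzo surfaces can be blown up to the one of degree $7$, which by remark \ref{rem-enum} does not change the numbers of curves in pulled-back classes. As $-K$ is ample, a non-zero curve class with $-K\cdot\beta\le1$ is the class of an integral curve with $-K\cdot\beta=1$. By adjunction $\beta^2$ is odd and at least $-1$, and by the Hodge index theorem $\beta^2K^2\le1$. So $\beta$ is a $(-1)$-curve. To invariants of such a class proposition \ref{reduce} still applies if $z\ge1$, and those with $z=0$ are given by example \ref{initial} (b).
\end{proof}

The condition $-K\cdot\beta\ge2$ in (a) cannot be weakened. For $g=0$ and a $(-1)$-curve on a del Pezzo surface the left hand side is $1$ and the sum is empty.

\begin{example}[Genus $0$]\label{ex-g0}
For $g=0$ all graphs have two vertices and one edge. By examples \ref{ex-simple} and \ref{ex-mult} the formula reads
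\[
L^2\cdot N_{0,\beta}=-\frac12\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1,\beta_2\ne0}}(L\cdot\beta_1)^2\,(\beta_1\cdot\beta_2)\binom{n-1}{n(0,\beta_1)}N_{0,\beta_1}N_{0,\beta_2}.
\]
This is an identity of quadratic forms in $L\in\beta^\perp$. Now blow up the plane in two points and take $\beta=dH-E_1-E_2$ with $d\ge2$, so that $N_{0,\beta}=N_d$ and $n-1=3d-4$. We evaluate the associated bilinear forms at $L_1=H-dE_1$ and $L_2=H-dE_2$. As $L_1\cdot L_2=1$ the left hand side becomes $N_d$.

On the right, a splitting in which one part is $E_1$ or $E_2$ has $(L_1\cdot\beta_1)(L_2\cdot\beta_1)=0$. In every other non-zero term exactly one part meets $E_2$. We call it $\beta_2$ and drop the factor $\frac12$. Then $\beta_1\cdot\beta_2=d_1d_2$, and $\beta_1$ is either $d_1H-E_1$ or $d_1H$. These two cases contribute
\[ d_1^2d_2^2\binom{3d-4}{3d_1-2}N_{d_1}N_{d_2}\qquad\text{and}\qquad-d_1^3d_2\binom{3d-4}{3d_1-1}N_{d_1}N_{d_2}, \]
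respectively. So we recover \eqref{kf0}.
\end{example}

\begin{example}[Genus $1$]
Let us count elliptic curves of class $\beta=(2,2)$ on $\PP^1\times\PP^1$ through $8$ points. We take $L=(1,-1)$, so that $L^2=-2$. The smaller invariants that enter are
\[ N_{0,\beta}=12,\quad\langle\tau_1(\gamma)\rangle_{0,\beta}=8\,\gamma\cdot\beta,\quad N_{0,\beta'}=1,\quad\langle\tau_1(\gamma)\rangle_{1,\beta'}=-\tfrac1{12}\,\gamma\cdot\beta' \]
for divisors $\gamma$ and $\beta'=(1,0),(1,1),(1,2)$. The table lists the non-zero terms. Vertices have genus $0$ except in the third row, where one of the two has genus $1$. The column $\#$ counts the graphs obtained by choosing this vertex and by exchanging the two rulings.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c|c}
\Gamma&m&\#&|\Aut\Gamma|&\mult_L&N(\Gamma,m)&\text{total}\\ \hline
\text{loop at }(2,2)&1&1&2&\frac16&96&8\\
\text{loop at }(2,2)&2&1&2&-\frac1{30}&-176&-\frac{11}{15}\\
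\text{edge from }(1,0)\text{ to }(1,2)&2&4&1&1&1&-1\\
\text{this edge and a loop at }(1,2)&1,1&2&2&\frac16&48&-4\\
\text{two edges from }(1,0)\text{ to }(1,2)&1,1&2&2&\frac2{15}&24&-\frac85\\
\text{two edges from }(1,1)\text{ to }(1,1)&1,1&1&4&-\frac1{30}&80&\frac13
\end{array}
\]
The last column adds up to $1$, as it must since the linear system $|\beta|$ has dimension $8$.
\end{example}

\begin{remark}
For $3d\ge2g+4$ there is also a formula for $N_{g,d}$ that does not leave the plane. Take $s=2g+2$ and $c=g+1$ in \eqref{wdvv}, with $L=(x_1+\cdots+x_s)H$ and $a_i=dx_i$. Integrate against $A^{3d-2g-4}\prod_i\ev_i^*\pt$, and sum over all $x\in\{0,1\}^s$ with the sign $(-1)^{x_1+\cdots+x_s}$. From $\theta^{g+1}$ this extracts the coefficient of $x_1\cdots x_s$. As $H\cdot\pt=0$, the graph without edges therefore contributes $(2g+2)!\,N_{g,d}$. Any other graph with a vertex of genus $g$ and degree $d$ has two point conditions on one contracted component and contributes zero. So all remaining terms consist of invariants of $\PP^2$ of smaller genus or degree.
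\end{remark}

Finally we show that, in spite of proposition \ref{nogo}, the descendants can be avoided for the plane. Put
\[ \Phi_g=\sum_{d\ge1}\frac{N_{g,d}}{(3d-1+g)!}\,Q^d,\qquad\Phi=\Phi_0,\qquad D=27+2\Phi'-3\Phi'', \]
where the prime stands for $Q\frac d{dQ}$. Kontsevich's formula and the recursion of Eguchi, Hori and Xiong (see \cite{Pa99}) are the equations
\begin{equation}\label{odes}
D\,\Phi'''=6\Phi-33\Phi'+54\Phi''+(\Phi'')^2,\qquad 8D\,\Phi_1'=\Phi'''-3\Phi''+2\Phi' .
\end{equation}

\begin{theorem}\label{elim}
For every $g\ge0$ there is an equation
\[ D^j\,\Phi_g^{(l)}+P_{l-1}\,\Phi_g^{(l-1)}+\cdots+P_0\,\Phi_g=P \]
with $j,l\ge0$ and $P,P_0,\dots,P_{l-1}\in\QQ[\Phi,\Phi',\Phi'']$. Hence for all but finitely many $d$ the number $N_{g,d}$ is a sum over splittings of $d$ into a bounded number of parts that involves only the numbers $N_{0,d'}$ with $d'\le d$ and $N_{g,d'}$ with $d'<d$.
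\end{theorem}

\begin{proof}
By \eqref{odes} we may assume that $g\ge2$. It suffices to find an equation with complex coefficients, since we can then apply a $\QQ$-linear projection $\CC\to\QQ$. The subring $\mathcal R=\CC[\Phi,\Phi',\Phi'',D^{-1}]$ of $\CC[[Q]]$ is Noetherian, and closed under differentiation by \eqref{odes}.

Consider the big quantum cohomology of $\PP^2$ at the point $\log Q\cdot H+\pt$. In the basis $1,H,\pt$, quantum multiplication by the Euler vector $3H-\pt$ has the matrix
\[
U=\begin{pmatrix}0&6\Phi''-2\Phi'&27\Phi''-27\Phi'+6\Phi\\3&\Phi''&6\Phi''-2\Phi'\\-1&3&0\end{pmatrix}.
\]
One computes that $\det(1,U1,U^21)=D$, and that the characteristic polynomial of $U$ has discriminant $\Delta=-3^9Q^2+\cdots\ne0$. Let $u_1,u_2,u_3$ be the eigenvalues, let $v_1,v_2,v_3$ be eigenvectors that are orthonormal for the intersection pairing, and let $\mu=\operatorname{diag}(-1,0,1)$.

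Givental's formula \cite{Gi01,Te12} expresses $\Phi_g$ as a universal polynomial in the quantities $(1,v_i)^{\pm1}$, $(\mu v_i,v_k)$ and $(u_i-u_k)^{-1}$ that is invariant under permutations and sign changes of the $v_i$. Regard $D$ and $\Delta$ as functions on the space of all self-adjoint matrices $U$. Over the locus $D\Delta\ne0$ the orthonormal eigenbases form a finite \'etale Galois cover, on which the above quantities are regular. So the invariant polynomial descends to a regular function on this locus. This means that $\Phi_g\in\Delta^{-t}\mathcal R$ for some $t\ge0$.

Since $D$ is invertible in $\mathcal R$ we have $H=p(U)1$ for a polynomial $p$ with coefficients in $\mathcal R$, so that quantum multiplication by $H$ is $p(U)$. The $u_i$ are canonical coordinates, and hence $u_i'=p(u_i)$. It follows that
\[ \frac{\Delta'}\Delta=2\sum_{i<k}\frac{p(u_i)-p(u_k)}{u_i-u_k} \]
is a symmetric polynomial in the $u_i$ over $\mathcal R$ and thus lies in $\mathcal R$. Therefore the Noetherian $\mathcal R$-module $\Delta^{-t}\mathcal R$ contains all derivatives of $\Phi_g$. Its chain of submodules $\mathcal R+\mathcal R\,\Phi_g+\cdots+\mathcal R\,\Phi_g^{(l)}$ becomes stationary, and clearing denominators gives the equation.

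Now compare the coefficients of $Q^d$. As $D$ has constant term $27$, the number $N_{g,d}/(3d-1+g)!$ occurs multiplied by a polynomial in $d$ with leading term $27^jd^l$. All other terms involve only the numbers stated in the theorem.
\end{proof}

\end{document}
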